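\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cO}{\mathcal O}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\sd}{\mathsf d}
\newcommand{\sm}{\mathsf m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\re}{\mathrm e}

\title{Growth of BPS indices and the entropy enigma for the quintic threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The all-genus Gopakumar--Vafa invariants of a compact Calabi--Yau threefold define an index that is expected to count five-dimensional black holes at small spin and black rings at large spin. I prove two inequalities on its growth for the quintic. First, the index in degree $O(r^2)$ bounds the rank zero Donaldson--Thomas invariants of surfaces of degree $r$, throughout the range in which these should count four-dimensional black holes of entropy $O(r^3)$. Second, growth of order $\exp(c\,d^\sigma)$ at any spin, with $1<\sigma<2$, forces growth of the same order at spins arbitrarily close to the Castelnuovo bound. It follows that the black hole and black ring descriptions of the index cannot both be asymptotically correct, and that the Maldacena--Strominger--Witten entropy formula implies a lower bound $\exp(c\,d^{3/2})$ for the index in infinitely many degrees.
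\end{abstract}

\maketitle

\section{Introduction}

This paper compares the growth rates of the enumerative invariants that are believed to count black hole microstates on the quintic threefold. The background is recalled in Section~\ref{sec:context}. The results, and the ideas behind them, are in Section~\ref{sec:results}.

\subsection{Context}\label{sec:context}

The direct integration method \cite{HKQ} computes higher genus Gromov--Witten invariants from the holomorphic anomaly equations and a list of boundary conditions. The last of these to be proved was the conifold gap. It was established by Brini for local $\mathbb P^2$ \cite{Bri}, and then for toric threefolds \cite{CCFZ} and for the quintic \cite{CGYZ}. For the other ingredients on the quintic, see \cite{CGL,GJR,LR,AFKPS}.

For a compact threefold, one of the main uses of the method has been to test the statistical interpretation of black hole entropy \cite{HKMT,HL,AKP}. Here it reaches only finitely many genera, at present $83$ on the quintic \cite{Hec}, whereas the predictions concern all genera at once. There are three of them:
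\begin{enumerate}[label=(\roman*)]
\item at small spin, the index built from Gopakumar--Vafa invariants has the entropy of a five-dimensional black hole \cite{BMPV,KKV};
\item at large spin, it has the entropy of a black ring, as the available data suggest \cite{HL,AKP};
\item counts of two-dimensional sheaves have the entropy of a four-dimensional black hole \cite{MSW}.
\end{enumerate}
The indices are signed counts, and they also receive contributions from configurations with several centres. Such a configuration can have more entropy than a single black hole of the same charge. This is the \emph{entropy enigma} of Denef and Moore \cite{DM}. The difficulty is to decide whether these contributions survive in an index or cancel.

\subsection{The quintic threefold}\label{sec:results}

Let $X\subset\mathbb P^4$ be a smooth quintic, with hyperplane class $H$ and Gopakumar--Vafa invariants $n^g_d$. The five-dimensional index of degree $d$ and spin $m$ is \cite{KKV}
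\[
\Omega(d,m)\coloneqq\sum_{g\ge0}\binom{2g+2}{g+1+m}\,n^g_d .
\]
It is even in $m$, and vanishes beyond the Castelnuovo bound $|m|= d^2/10+O(d)$. For a class $\gamma$ of rank zero with $\ch_1(\gamma)=rH$, $r\ge1$, define $\nu$ and $q$ by
\begin{equation}\label{eq:ring}
\ch(\gamma)=rH+r\nu H^2+\Big(\frac{r\nu^2}{2}-q\Big)H^3 .
\end{equation}
Let $J(\gamma)\in\mathbb Q$ be the Joyce--Song invariant of Gieseker semistable sheaves of class $\gamma$. The predictions (i)--(iii) then contain the following statements.
\begin{description}
\item[(BH)] $\log|\Omega(d,0)|\sim \frac{4\pi}{3\sqrt{10}}\,d^{3/2}$ as $d\to\infty$.
\item[(BR)] For some $\mu<1$, $\log|\Omega(d,m)|\le Cd$ whenever $m\ge\mu d^2/10$.
\item[(MSW)] $\log|J(\gamma)|\sim10\pi\sqrt{r^3q/6}$ as $r\to\infty$ with $q/r^3$ tending to a large constant.
\end{description}
The bound in (BR) holds for the entropy of any black ring with such a spin. The formula (MSW) is the usual consequence of the conjectural mock modularity of the series of the $J(\gamma)$; see \cite{AP}.

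For $\sigma>1$ and $0\le\mu<1$, we measure growth by
\[
\fs_5^\mu(\sigma)\coloneqq\limsup_{d\to\infty}\ \max_{m\ge\mu d^2/10}\frac{\log^+|\Omega(d,m)|}{d^\sigma},
\qquad
\fs_4(\sigma)\coloneqq\limsup_{r+|q|\to\infty}\frac{\log^+|J(\gamma)|}{\big(r^2+\sqrt{r|q|}\big)^\sigma}.
\]
These take values in $[0,\infty]$. We write $\fs_5\coloneqq\fs_5^0$ for the growth over all spins. The two main results are unconditional.

\begin{thm*}[=Theorem~\ref{thm:A}]
For every $\sigma>1$, we have $\fs_4(\sigma)\le(5\cdot2^{12})^\sigma\,\fs_5(\sigma)$.
\end{thm*}

\begin{thm*}[=Theorem~\ref{thm:B}]
For every $1<\sigma<2$ there is $c_\sigma>0$ such that, for all $0<\mu<1$,
\[
\fs_5^\mu(\sigma)\ge c_\sigma(1-\mu)^\sigma\,\fs_5(\sigma).
\]
\end{thm*}

Both say that multi-centre contributions do not cancel in the Gopakumar--Vafa index. For $\sigma=3/2$ they give the following.

\begin{cor*}[=Corollary~\ref{cor:main}]
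Suppose that either {\rm(BH)} or {\rm(MSW)} holds. Then for each $\mu<1$ there is $c>0$ such that
\[
\max_{m\ge\mu d^2/10}|\Omega(d,m)|\ge\exp(c\,d^{3/2})\qquad\text{for infinitely many }d .
\]
In particular, {\rm(BR)} is incompatible with {\rm(BH)}, and it is incompatible with {\rm(MSW)}.
\end{cor*}

So the picture of a black hole phase followed by a black ring phase is false in the limit of large degree. Moreover, the Bekenstein--Hawking exponent $3/2$ in five dimensions follows, as a lower bound, from the four-dimensional entropy formula. I do not prove that $\fs_5(3/2)>0$ unconditionally, and neither (BH) nor (MSW) is proved here.

\subsubsection{Strategy of the proof}

A stable pair of large genus breaks, along walls of tilt stability, into a complex of rank $-1$, which we call the \emph{core}, and sheaves of rank zero, which we call \emph{rings}. The first theorem recovers the rings from the stable pair invariants, and the second recovers the cores. There are four steps.
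\begin{itemize}
\item I attach to each ring, and to each core on a wall, a real number called its \emph{level}. It is superadditive along walls, and unimodal as a fixed class moves away from large volume.
\item To a ring $\gamma$ I associate a stable pair class whose level peaks almost exactly where $\gamma$ splits off. All other rings in its wall-crossing formula then have smaller level. This gives a recursion for $J(\gamma)$ that preserves growth estimates.
\item Near the Castelnuovo bound, a core of degree $e$ contributes a term that depends on the total degree $d$ essentially as $y^{de/5}$, where $y$ records the spin. A difference operator in $d$ isolates it.
\item What remains is the series of the core multiplied by that of the ring. A minimum modulus estimate allows division by the latter, whose zeros are unknown.
\end{itemize}

\subsubsection{Motivation and relation to other work}

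Feyzbakhsh and Thomas \cite{FT1} proved that stable pair invariants determine $J(\gamma)$, and Feyzbakhsh \cite{Fey} made the formula explicit. Their construction, which subtracts a line bundle from $\gamma$, is the one used here. They take the line bundle sufficiently negative and induct on $r$, so the degrees involved grow at every step of the induction. The new point is to take it much closer to $\gamma$. Rings of rank larger than $r$ then occur, and the induction on $r$ is replaced by an induction on the level.

Formula \eqref{eq:top} below is a case of Feyzbakhsh's formula in \cite[Appendix~A]{AFKPS}. Proposition~\ref{prop:halphen} is a genus bound of the kind obtained from tilt stability in \cite{MS,LR,AFKPS}. I include proofs of both in the form needed. The first step in the proof of Lemma~\ref{lem:div} is a version of a classical estimate of Cartwright \cite{Car}.

The physical mechanism behind the second theorem is familiar for non-supersymmetric black holes \cite{EEF}. A thin, distant ring can carry all the spin while a central black hole carries the entropy. The theorem shows that these ``black Saturn'' configurations are seen by the index.

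\subsubsection{Organisation of the paper}

Section~\ref{sec:review} collects the facts on wall-crossing that we need. The first theorem is proved in Section~\ref{sec:4d}, and the second, with the corollary, in Section~\ref{sec:enigma}. The appendix contains the proof of the division lemma.

\section{Review of wall-crossing on the quintic}\label{sec:review}

\subsection{Tilt stability}

For a numerical class $\alpha$ and $b\in\mathbb R$, define real numbers $c_i^b(\alpha)$ by $\re^{-bH}\ch(\alpha)=\sum_ic^b_i(\alpha)H^i$, and put $c_i=c_i^0$. Let $\mathcal A_b\subset D^b(X)$ consist of the complexes $E$ with cohomology in degrees $-1$ and $0$, such that the Harder--Narasimhan slopes $c_1/c_0$ of $\mathcal H^{-1}(E)$ are $\le b$ and those of $\mathcal H^0(E)$ are $>b$. For $(b,w)$ in $U\coloneqq\{w>b^2/2\}$, tilt stability on $\mathcal A_b$ is defined by the slope
\[
\nu_{b,w}=\frac{c_2-wc_0}{c_1-bc_0}.
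\]
Let $\ell$ be a line meeting $\partial U$ at $b=b_1<b_2$. We say that $\alpha$ \emph{lies on} $\ell$ if, throughout $\ell\cap U$, we have $c_1^b(\alpha)>0$ and $\nu_{b,w}(\alpha)$ is the gradient of $\ell$. Write $P(d,m)$ for the stable pair invariant of degree $d$ and holomorphic Euler characteristic $-m$. We use the following known results.

\begin{description}
\item[(T1)] For an object whose class lies on $\ell$, membership of $\mathcal A_b$ together with semistability is constant along $\ell\cap U$. Semistability is a closed condition. It changes only across a locally finite set of such lines, the \emph{walls}, on which the object is an extension of semistable objects whose slopes cross \cite{BMS}, \cite[\S1]{FT1}.
\item[(T2)] Semistable objects of finite slope have Joyce--Song invariants. These are constant between walls and obey the Joyce--Song wall-crossing formula \cite{JS}, \cite[\S4]{FT0}.
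\item[(T3)] For $w\gg0$, the semistable objects of class \eqref{eq:ring} are the slope semistable sheaves. Their invariant is $J(\gamma)$, since the Euler form vanishes on rank zero classes of equal slope. For $b>0$ and $w\gg0$, the semistable objects with $(c_0,\dots,c_3)=(-1,0,d/5,m/5)$ are the shifted duals of stable pairs, and their invariant is $P(d,m)$. See \cite[\S3]{Tod}, \cite[Appendix~A]{FT1} and \cite[\S2]{Fey}.
\item[(T4)] If $b\in\bbZ$, every $\nu_{b,w}$-semistable object satisfies
\[
(2w-b^2)(c_1^2-2c_0c_2)+4(c_2^b)^2-6c_1^bc_3^b\ge0 .
\]
This is the inequality of Bayer--Macr\`i--Toda, proved for the quintic by Li \cite[Theorem~2.8]{Li}.
\end{description}
All these notions are invariant under $\otimes\,\cO_X(1)$, which acts on $U$ by $(b,w)\mapsto(b+1,w+b+\frac12)$.

\subsection{Cores and rings}

Put $R\coloneqq(b_2-b_1)/2$. If $\alpha$ lies on $\ell$, then $c_2^{b_1}(\alpha)=R\,c_1^{b_1}(\alpha)$. Define
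\[
\rho_\ell(\alpha)\coloneqq c_1^{b_1}(\alpha)\ge0,\qquad q_\ell(\alpha)\coloneqq\tfrac12R^2\rho_\ell(\alpha)-c_3^{b_1}(\alpha).
\]
Both are additive in $\alpha$. A \emph{ring} is a class of the form \eqref{eq:ring}. It lies on the lines of gradient $\nu$, and there $(\rho_\ell,q_\ell)=(r,q)$.

A class $v$ of rank $-1$ can be twisted so that
\[
(c_0,\dots,c_3)=(-1,0,\sd,\sm),\qquad \sd=d/5,\quad \sm=m/5,\quad d,m\in\bbZ,
\]
and we do so without further mention. If $\sd>0$, then $v$ lies on the lines $\ell_\rho$ with $b_1=\rho$ and $b_2=2\sd/\rho$, for $0<\rho<\sqrt{2\sd}$. The limit $\rho\to0$ is large volume. On $\ell_\rho$ we have $\rho_\ell(v)=\rho$ and
\begin{equation}\label{eq:qv}
\rho R=\sd-\frac{\rho^2}2,\qquad
q_\ell(v)=q_v(\rho)\coloneqq\frac{\sd^2}{2\rho}+\frac{\sd\rho}2-\frac{\rho^3}{24}-\sm,\qquad q_v'(\rho)=-\frac{R^2}{2}.
\end{equation}
The case $\rho_\ell(v)=0$ corresponds to $\sd=0$.

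\begin{defn}
A class $\alpha$ of rank $0$ or $-1$ lying on $\ell$ is \emph{thin} on $\ell$ if $\rho_\ell(\alpha)<2R$. For $v$ on $\ell_\rho$, this means $\rho<\sqrt{\sd}$.
\end{defn}

\begin{lem}\label{lem:thin}
Suppose that $\alpha$ is thin on $\ell$, and is a sum of classes of semistable objects lying on $\ell$. Then all summands are thin. If $\alpha$ has rank $0$, they are all rings. If $\alpha$ has rank $-1$, one summand (the \emph{core}) has rank $-1$ and the others are rings.
\end{lem}

\begin{proof}
A semistable object $E$ on $\ell$ belongs to $\mathcal A_b$ for all $b\in(b_1,b_2)$. Hence $c_1(\mathcal H^{-1}E)\le b_1\rk\mathcal H^{-1}E$ and $c_1(\mathcal H^0E)\ge b_2\rk\mathcal H^0E$, so that $\rho_\ell(E)\ge2R\rk\mathcal H^0E$. Each summand has $\rho_\ell<2R$, and therefore has rank $\le0$.
\end{proof}

In particular, a ring has no walls where it is thin, and its invariant there is $J(\gamma)$. A thin class of rank $-1$ has no walls with $\rho<1$, because rings have $r\ge1$. If $\sd=0$, its only semistable object is $\cO_X[1]$, which has $q_\ell=0$.

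For $\sd>0$, let $A_v(\rho)$ be the invariant of $v$ on $\ell_\rho$. This is a step function on $(0,\sqrt\sd)$ with $A_v(0+)=P(d,m)$. On a line $\ell$, write $A^+(v)$ and $A^-(v)$ for its limits from smaller and from larger $\rho$.

\begin{prop}[cf.\ {\cite{Fey}}]\label{prop:wcf}
If $v$ has rank $-1$ and is thin on $\ell$, then
\begin{equation}\label{eq:wcf}
A^+(v)-A^-(v)=\sum_{k\ge1}\frac1{k!}\sum_{v=v'+\gamma_1+\dots+\gamma_k}A^-(v')\prod_{i=1}^k(-1)^{\chi(\gamma_i,v)+1}\chi(\gamma_i,v)\,J(\gamma_i).
\end{equation}
The inner sum is over ordered decompositions into a core and rings lying on $\ell$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:thin}, on either side of $\ell$ a Harder--Narasimhan filtration has one factor of rank $-1$ and at most one of rank $0$. Their order is reversed across $\ell$. So the rank $-1$ elements of the Hall algebra on the two sides are conjugate by the exponential of the rank zero element. Apply the Joyce--Song integration map, and use $\chi(\gamma_i,\gamma_j)=0$.
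\end{proof}

The core in \eqref{eq:wcf} has $\rho'\coloneqq\rho_\ell(v')\le\rho-1$. Its degree $\sd'=\rho'R+\rho'^2/2$ is therefore smaller than $\sd$.

\begin{prop}\label{prop:halphen}
If a semistable object on $\ell$ has a thin class, then $q_\ell\ge-\rho_\ell^3/24$.
\end{prop}

\begin{proof}
We may assume $\rho_\ell>0$. The left side of (T4) is an affine function of $(b,w)$. Along $\ell$ it is a constant multiple of $c_1^b$. If $(b_1,b_2)$ contains an integer, we may therefore evaluate the inequality at $b=b_1$, and obtain
\begin{equation}\label{eq:bmt}
q_\ell\ge-\rho_\ell R^2/6 .
\end{equation}
A thin ring stays semistable as $R$ decreases to $r/2\ge1/2$, and \eqref{eq:bmt} gives the claim in the limit.

For rank $-1$ we induct on $d$. The function
\begin{equation}\label{eq:g}
g_v(\rho)\coloneqq q_v(\rho)+\frac{\rho^3}{24}=\frac{\sd^2}{2\rho}+\frac{\sd\rho}{2}-\sm
\end{equation}
is decreasing on $(0,\sqrt\sd\,]$. If $d=1$, the object is dual to a stable pair on a line, so $\sm<0$ and $g_v>0$. If $d\ge2$, then $(\rho,2\sd/\rho)$ contains an integer for every $\rho<\sqrt\sd$: it contains $1$ if $\rho<1$, and has length greater than $1$ otherwise.

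Suppose that $E$ is semistable on $\ell_{\rho_0}$ and $g_v(\rho_0)<0$. If $E$ met a wall at some $\rho\in[\rho_0,\sqrt\sd)$, additivity and induction would give $g_v(\rho)\ge0$, which is false. So $E$ stays semistable as $\rho\to\sqrt\sd$, where $R\to\rho/2$. Then \eqref{eq:bmt} gives $g_v(\sqrt\sd)\ge0$, a contradiction.
\end{proof}

\subsection{Stable pairs and the index}

Put
\[
Z(y,Q)=\sum_dZ_d(y)Q^d\coloneqq\sum_{d,m}P(d,m)(-y)^{-m}Q^d,\qquad f_d(y)\coloneqq\sum_gn^g_d\,(2-y-y^{-1})^{g-1}.
\]
The sum defining $f_d$ is finite \cite{DIW}. We expand rational functions around $y=0$. The Gromov--Witten/pairs correspondence for the quintic \cite{PP} and the definition of $\Omega$ give
\begin{equation}\label{eq:gv}
\log Z=\sum_{d,k\ge1}\frac1kf_d(y^k)Q^{kd},\qquad f_d=\frac{y^2}{(1-y)^4}\sum_m\Omega(d,m)(-y)^{-m}.
\end{equation}
Letting $\rho\to\min(1,\sqrt\sd)$ in Proposition~\ref{prop:halphen} gives the Castelnuovo bound
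\[
Z_d=O(y^{-M(d)}),\qquad M(d)\coloneqq\frac{d^2}{10}+\frac d2 .
\]
Since $M(a+b)=M(a)+M(b)+ab/5$, the same bound holds for the coefficients of $1/Z$ and $\log Z$, and for $f_d$. We shall also need the series
\[
S(y,Q)=\sum_dS_d(y)Q^d\coloneqq\frac{Z(y,Q/y)}{Z(y,Q)} .
\]

Fix $\sigma>1$ and $\beta>0$. Say that $G=\sum_{d\ge1}G_d(y)Q^d$ has \emph{type $\beta$} if, for some $C$ and all $d,j$,
\[
G_d=O(y^{-Cd^2}),\qquad\big|[y^j]G_d\big|\le\exp(\beta d^\sigma)\,(d+|j|+1)^{Cd}.
\]

\begin{lem}\label{lem:type}
The following operations preserve type $\beta$:
\begin{enumerate}[label=(\roman*)]
\item $G\mapsto\re^G-1$ and $G\mapsto\log(1+G)$;
\item $G\mapsto\sum_{k\ge1}a_kG(y^k,Q^k)$, where $|a_k|\le1$;
\item multiplying each $G_d$ by $y^{O(d)}$ and by $O(d)$ factors $(1-y^k)^{\pm1}$.
\end{enumerate}
Consequently, if $\fs_5(\sigma)<\beta$ then $Z-1$ has type $\beta$, and if $S-1$ has type $\beta$ then $\fs_5(\sigma)\le\beta$.
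\end{lem}

\begin{proof}
The coefficient of $y^jQ^d$ in $G^k$, $k\le d$, is a sum of products of coefficients of $y^{j_i}Q^{d_i}$, with $\sum d_i=d$ and $|j_i|\le|j|+Cd^2$. There are $(d+|j|+1)^{O(d)}$ such products, and $\sum d_i^\sigma\le d^\sigma$. This gives (i), and (ii) is immediate. In (iii), each factor costs at most a polynomial in $d+|j|$. The last assertion follows from \eqref{eq:gv}, M\"obius inversion, and $[Q^d]\log S=(y^{-d}-1)[Q^d]\log Z$.
\end{proof}

\section{From five dimensions to four}\label{sec:4d}

\subsection{The level}

By Proposition~\ref{prop:halphen}, the pairs $(\rho_\ell,q_\ell)$ that contribute to \eqref{eq:wcf} belong to
\[
\mathcal C\coloneqq\{(\rho,q):\rho>0,\ q\ge-\rho^3/24\}\cup\{(0,0)\}.
\]
This set is closed under addition. For $\rho,D>0$, put
\[
x\coloneqq2\rho^{1/2}D^{-1/4},\qquad
\Phi(\rho,D)\coloneqq\frac{D^2}{2\rho}-\frac{2D^{7/4}}{\rho^{1/2}}=\frac{D^2}\rho\Big(\frac12-x\Big).
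\]
Then
\begin{equation}\label{eq:dPhi}
\rho\,\partial_D\Phi=D\Big(1-\frac{7x}4\Big),\qquad\partial_\rho\Phi=-\frac{D^2(1-x)}{2\rho^2}.
\end{equation}
So $\Phi$ increases to $+\infty$ with $D$ in the range $x\le0.51$. Since $\rho^3=(D^2/\rho)(x/2)^8$, we have $\Phi<-\rho^3/24$ for $0.51\le x\le1$.

\begin{defn}
For $(\rho,q)\in\mathcal C$ with $\rho>0$, the \emph{level} $D(\rho,q)$ is the unique solution of $\Phi(\rho,D)=q$ with $x\le0.51$. We set $D(0,0)=0$, and $D(\gamma)=D(r,q)$ for a ring.
\end{defn}

By the preceding remarks, whenever $x(\rho,D)\le1$ we have
\begin{equation}\label{eq:crit}
D(\rho,q)\le D\iff q\le\Phi(\rho,D).
\end{equation}
The condition $x\le0.51$ gives the lower bound below. Separating the cases $x>\frac14$ and $x\le\frac14$ gives the upper bound:
\begin{equation}\label{eq:size}
236\rho^2\le D(\rho,q)\le\max\big(2^{12}\rho^2,\ 2\sqrt{\rho|q|}\big).
\end{equation}

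\begin{lem}[Superadditivity]\label{lem:super}
If $(\rho,q)=\sum_i(\rho_i,q_i)$ with all terms in $\mathcal C$, then $\sum_iD(\rho_i,q_i)\le D(\rho,q)$.
\end{lem}

\begin{proof}
Discard the zero terms. Put $D_i=D(\rho_i,q_i)$ and $E=\sum D_i$, and suppose $E>D(\rho,q)$. Then $x(\rho,E)\le0.51$ and $\Phi(\rho,E)>q$. The function
\[
\varphi(u)=\frac1{2u}-2E^{1/4}u^{-1/2}
\]
has its minimum at $u_0=1/(4E^{1/2})$, and is convex on $(0,u_0]$. So $\tilde\varphi(u)=\varphi(\min(u,u_0))$ is a convex minorant of $\varphi$. Since $D_i\le E$ and $\rho/E<u_0$, Jensen's inequality gives
\[
q=\sum_i\Phi(\rho_i,D_i)\ge\sum_iD_i\,\tilde\varphi(\rho_i/D_i)\ge E\,\tilde\varphi(\rho/E)=\Phi(\rho,E).
\]
This is a contradiction.
\end{proof}

\subsection{Expanding a core}

Let $v$ have rank $-1$ and $\sd>0$. Put $I_v\coloneqq\{0<\rho<\sqrt\sd:g_v(\rho)\ge0\}$. This is an interval with left endpoint $0$, and $A_v$ vanishes on the rest of $(0,\sqrt\sd)$. On $I_v$ define
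\[
D_v(\rho)\coloneqq D(\rho,q_v(\rho)),\qquad\Theta(\rho)\coloneqq(\rho R)^2-D_v^2\,(1-x),
\]
where $x=x(\rho,D_v(\rho))$.

\begin{lem}[Unimodality]\label{lem:uni}
We have $D_v(0+)=\sd$. Moreover, let $\rho\in I_v$.
\begin{enumerate}[label=(\roman*)]
\item If $\Theta(\rho)<0$, then $D_v$ is increasing on $(0,\rho]$.
\item If $\Theta(\rho)\ge0$, then $I_v=(0,\rho_{\max}]$ with $\rho_{\max}<\sqrt\sd$, and $D_v$ is decreasing on $[\rho,\rho_{\max}]$.
\end{enumerate}
\end{lem}

\begin{proof}
As $\rho\to0$ we have $D_v^2(\frac12-x)=\rho q_v\to\sd^2/2$. So $D_v$ is bounded below, $x\to0$, and $D_v\to\sd$.

Differentiating $\Phi(\rho,D_v)=q_v$, and using \eqref{eq:qv} and \eqref{eq:dPhi}, gives
\[
2\rho D_v\Big(1-\frac{7x}4\Big)D_v'=-\Theta .
\]
At a zero of $\Theta$ we have $D_v'=0$ and $\rho R\le D_v$. There, since $\rho^2=D_vx^4/16$,
\[
\rho\,\Theta'=\frac{xD_v^2}{2}-2\rho^2\cdot\rho R\ge D_v^2\Big(\frac x2-\frac{x^4}8\Big)>0 .
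\]
Hence $\Theta$ has at most one zero, at which it passes from negative to positive. This proves the monotonicity statements. Where $\Theta\ge0$, we have $\sd\ge\rho R\ge0.7D_v\ge165\rho^2$ by \eqref{eq:size}. So in case (ii) the interval $I_v$ ends before $\sqrt\sd$.
\end{proof}

By a \emph{monomial} we mean a formal product $P(d_0,m_0)J(\gamma_1)\cdots J(\gamma_k)$, $k\ge0$, with non-zero factors. Its \emph{weight} is $d_0/5+\sum_iD(\gamma_i)$.

\begin{lem}\label{lem:expand}
Let $\rho\in I_v$. On $\ell_\rho$, each of $A^+(v)$, $A^-(v)$ and the terms of \eqref{eq:wcf} is a linear combination of monomials of weight at most $D_v(\rho)$.
\end{lem}

\begin{proof}
We induct on $d$. In a term of \eqref{eq:wcf}, expand $A^-(v')$ by the inductive hypothesis; if $v'$ has degree $0$, it is $P(0,0)=1$. Lemma~\ref{lem:super} gives the bound on the weight.

For $A^\pm(v)$ we move in the direction in which the level decreases. If $\Theta(\rho)<0$, write $A^\pm(v)$ as $P(d,m)$ minus the jumps \eqref{eq:wcf} on the preceding walls. If $\Theta(\rho)\ge0$, write it as the sum of the jumps on the following walls, up to $\rho_{\max}$. By Lemma~\ref{lem:uni}, every wall used has level at most $D_v(\rho)$, and in the first case $\sd\le D_v(\rho)$.
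\end{proof}

\subsection{A recursion for the rank zero invariants}

\begin{prop}\label{prop:rec}
There is an absolute constant $C$ with the following property. Let $\gamma$ be a ring of level $D$ with $J(\gamma)\ne0$. Then
\[
|J(\gamma)|\le D^{C(k+1)}\,\big|P(d_0,m_0)J(\gamma_1)\cdots J(\gamma_k)\big|
\]
for some monomial of weight at most $D+2$, in which $|m_0|\le D^C$ and $D(\gamma_i)\le D-\frac1{30}$ for all $i$.
\end{prop}

\begin{proof}
\emph{Step 1: the test class.} Let $x=x(r,D)$. Twisting $\gamma$ by $\cO_X(1)$ raises $\nu$ by one, and preserves $r$, $q$ and $J(\gamma)$. So we may assume that
\begin{equation}\label{eq:choice}
D\sqrt{1-x}\le r(\nu-r)<D\sqrt{1-x}+r .
\end{equation}
Put $v=\gamma-[\cO_X(r)]$. Then $\sd=r\nu-r^2/2\le2D$. The line $\ell_r$ has gradient $\nu$ and $R=\nu-r\ge0.7D/r>r$. Moreover $q_v(r)=q$, $D_v(r)=D$ and
\[
0\le\Theta(r)\le3Dr .
\]
By Lemma~\ref{lem:uni}(ii), $P(d,m)$ is the sum of the jumps \eqref{eq:wcf} over all walls in $I_v$. One term in this identity comes from the decomposition $v=[\cO_X(r)[1]]+\gamma$ on $\ell_r$. It equals $\pm\chi(\cO_X(r),\gamma)J(\gamma)$, where
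\[
\chi(\cO_X(r),\gamma)=5\Big(\frac{rR^2}2-q\Big)+\frac{25r}{6}\ge\frac{5xD^2}{2r}>0
\]
by \eqref{eq:choice}. This coefficient is a non-zero integer. We call this term the \emph{main term}.

\emph{Step 2: the level of $v$ peaks near $r$.} Let $W(s)=s\Phi(s,D)-sq_v(s)$. Then $W(r)=0$ and $W'(r)=\Theta(r)/2r\in[0,\frac32D]$. For $0<s\le2r$, \eqref{eq:size} gives
\[
W''(s)=\tfrac12D^{7/4}s^{-3/2}-\sd+\tfrac12s^2\ge10D-2D=8D .
\]
Hence, on this range,
\[
W(s)\ge4D(s-r)^2-\tfrac32D|s-r| .
\]

In particular $W\ge-0.15D$. For $s\le r$, \eqref{eq:dPhi} shows that $s\Phi(s,D+2)\ge s\Phi(s,D)+0.2D$. So $D_v(s)\le D+2$ by \eqref{eq:crit}. For $s\ge r$ the level is decreasing. Therefore
\begin{equation}\label{eq:max}
D_v\le D+2\quad\text{on }I_v,\qquad\sd\le D+2 .
\end{equation}

If $s\in I_v$ is an integer with $s\le r+1$ and $s\ne r$, then $W(s)\ge2D$. By \eqref{eq:dPhi}, $s\Phi(s,D-2)\ge s\Phi(s,D)-2D\ge sq_v(s)$, and $x(s,D-2)<1$. Applying \eqref{eq:crit}, and using monotonicity for $s>r+1$, we get
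\begin{equation}\label{eq:int}
D_v(s)\le D-2\quad\text{for all integers }s\in I_v\text{ with }s\ne r .
\end{equation}

\emph{Step 3: the other rings have smaller level.} Let $\gamma_1$, with parameters $(s,\nu_1,q_1)$, be a ring in a non-zero term of \eqref{eq:wcf} for $v$ on $\ell_\rho$, other than the main term. The class $v-\gamma_1$ has $(\rho_\ell,q_\ell)\in\mathcal C$. Since $g_v$ is decreasing,
\[
q_1\le q_v(\rho)+\frac{(\rho-s)^3}{24}\le g_v(\rho)-\frac{s^3}{24}\le q_v(s).
\]
If $s\ne r$, then $D(\gamma_1)\le D-2$ by \eqref{eq:int}.

Suppose $s=r$. Then $\rho'\coloneqq\rho-r>0$, for otherwise the term is the main term. Let $(\sd',\sm')$ be the parameters of $v-\gamma_1$, and let $R_1$ be the value of $R$ on $\ell_\rho$. Then $\sd'=\rho'(R_1+\rho'/2)$ is positive, hence at least $\frac15$. Also $\nu_1-r=R_1+\rho'$, so \eqref{eq:g} gives
\[
\sm'\le\sd'\Big(\frac{R_1}2+\frac{3\rho'}4\Big)\le\frac34\,\sd'(\nu_1-r).
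\]
Comparing Chern characters in the two decompositions of $v$, we find $r(\nu-\nu_1)=\sd'$ and
\[
q-q_1=\sd'\Big(\frac{\nu+\nu_1}2-r\Big)-\sm'\ge\frac{\sd'(\nu-r)}4\ge\frac{D}{30r}.
\]
By \eqref{eq:dPhi} and \eqref{eq:crit}, $D(\gamma_1)\le D-\frac1{30}$.

\emph{Step 4: expansion.} Solve the identity of Step 1 for $J(\gamma)$, and expand all cores as in Lemma~\ref{lem:expand}. By \eqref{eq:max}, all resulting monomials have weight at most $D+2$. The rings split off from $v$ itself were treated in Step 3. A ring arising from the expansion of a core appears together with one of these, so its level is at most $D+2-236$.

It remains to count terms. Every class of rank $-1$ met in the expansion has $\sd\le2D$. Its walls have $1\le\rho<\sqrt\sd$, and hence gradient at most $4D$. Every ring has $r\le D$ and $|q|\le D^2$. Chern characters have bounded denominators, so there are $D^{O(1)}$ choices for each ring. Each Euler form in \eqref{eq:wcf} is also $D^{O(1)}$, as it does not involve $\sm$. A term with $k$ rings is determined by the sequence in which they are split off, and by the grouping of that sequence into walls. So the coefficients of all such terms have total absolute value $D^{O(k)}$, and $k\le D$.

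Finally, a factor $P(d_0,m_0)$ with $d_0>0$ comes from $v$ or from a core. On the line where it arises, it has level at most $D+2$ and $\rho_\ell\ge1/(20D)$. So $-m_0/5\le q_\ell\le10D(D+2)^2$, while $m_0\le M(d_0)$. The proposition follows on taking the largest term.
\end{proof}

\subsection{The growth inequality}

\begin{thm}\label{thm:A}
For every $\sigma>1$, we have $\fs_4(\sigma)\le(5\cdot2^{12})^\sigma\,\fs_5(\sigma)$.
\end{thm}

\begin{proof}
We may assume that $\fs_5(\sigma)$ is finite. Choose $\beta>\beta_0>5^\sigma\fs_5(\sigma)$ and $1<\tau<\sigma$. By \eqref{eq:size}, it suffices to find $B>0$ such that every ring with $J(\gamma)\neq0$ satisfies
\begin{equation}\label{eq:claim}
\log|J(\gamma)|\le\psi(D(\gamma)),\qquad\psi(t)\coloneqq\beta t^\sigma+Bt^\tau .
\end{equation}
Up to twisting, there are finitely many rings of bounded level. So we may induct on the level. It is enough to carry out the inductive step for $D\ge D_*$, where $D_*$ is independent of $B$, and then to choose $B$ to cover the rings of smaller level.

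Take the monomial of Proposition~\ref{prop:rec}, and put $D_0=d_0/5$ and $D_i=D(\gamma_i)$. Lemma~\ref{lem:type} and the inductive hypothesis give
\[
\log|J(\gamma)|\le\beta_0D_0^\sigma+\sum_{i\ge1}\psi(D_i)+C'(1+k+D_0)\log D,
\]
with $C'$ independent of $B$. Here $\sum_{i\ge0}D_i\le D+2$, and $D_i\ge1$ for $i\ge1$.

Suppose first that $D_i\le D/2$ for all $i\ge1$. Then the right side is at most
\[
\max(\beta_0,2^{1-\sigma}\beta)(D+2)^\sigma+2^{1-\tau}B(D+2)^\tau+C'(D+3)\log D .
\]
This is at most $\psi(D)$ for large $D$.

Otherwise we may assume $D_1=D-t$, with $\frac1{30}\le t<D/2$. The remaining $D_i$ add up to at most $t+2$. There is $c>0$ such that, for $p\in\{\sigma,\tau\}$, large $D$ and all such $t$,
\[
(D-t)^p+(t+2)^p\le D^p-tD^{p-1}+(t+2)^p\le D^p-c\,tD^{p-1}.
\]
Hence
\[
\log|J(\gamma)|\le\psi(D)-c\beta tD^{\sigma-1}+C'(t+4)\log D,
\]
which is again at most $\psi(D)$ for large $D$. In both cases the threshold is independent of $B$. This proves \eqref{eq:claim}.
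\end{proof}

\section{The entropy enigma}\label{sec:enigma}

\subsection{The index near the Castelnuovo bound}

We parametrise the rings with $r=1$ by
\[
d_1=5\big(\nu-\tfrac12\big)\in\bbZ,\qquad j=5\big(q+\tfrac1{24}\big)\in M(d_1)+\bbZ,
\]
and write $J_{d_1}(j)$ for their invariants. These vanish for $j<0$, and depend only on $j$ and on $d_1$ modulo $5$. Put
\[
h_{d_1}(y)\coloneqq\sum_{j\ge0}J_{d_1}(j)\,y^j,\qquad h\coloneqq h_0\in\mathbb Q[[y]].
\]
The constant term of $h$ counts structure sheaves of hyperplane sections, and $h(0)=5$; see \cite[Theorem~1.1]{Fey}. We need no other information about these series.

\begin{prop}\label{prop:top}
For large $d$ in a fixed class modulo $5$,
\begin{equation}\label{eq:conn}
(-1)^dy^{M(d)}f_d\equiv\sum_{0\le e\le d/4}y^{de/5}\,G_e(d)\pmod{y^{d^2/100}} .
\end{equation}
Here $G_e(d)$ is a polynomial of degree at most two in $d$, whose coefficients are Laurent series in $y^{1/5}$. Its coefficient of $d^2$ is
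\[
\tfrac1{10}(-1)^e\,y^{e/2-e^2/10}\,S_e\,h_{d-e}.
\]
The $e$-th term of \eqref{eq:conn} has order at least $ed/10$ in $y$.
\end{prop}

\begin{proof}
Define the \emph{depth} of a contribution in degree $d$ as its order in $y$ after multiplication by $y^{M(d)}$.

Let $d>20$ and $m>d^2/20+d$. Then $g_v(2)<0$, so $P(d,m)$ is the sum of the jumps \eqref{eq:wcf} with $1\le\rho<2$. Each term has a single ring, with $r=1$. Its core has $\rho'<1$, so the invariant of the core is a stable pair invariant $P(d',m')$. As $\rho$ goes from $1$ to $2$, the degree $d'$ increases from $0$ to $(d-5)/2$. With $m_1=M(d_1)-j$, the Chern character and the Riemann--Roch formula give
\[
d=d_1+d',\qquad m=m_1+m'+d',\qquad\chi(\gamma,v)=m_1-d+5 .
\]
Therefore, up to terms of depth at least $d^2/20-d/2$,
\begin{equation}\label{eq:top}
Z_d\equiv\sum_{\substack{d_1+d'=d\\0\le d'<(d-5)/2}}(-1)^{d_1}y^{-M(d_1)-d'}Z_{d'}\sum_j\big(M(d_1)-j-d+5\big)J_{d_1}(j)\,y^j .
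\end{equation}

Now take the logarithm. In $[Q^d]\log Z$, the products whose factors all have degree at most $d/2$ have depth at least $d^2/20$. So do the terms of \eqref{eq:gv} with $k\ge2$. Up to that depth,
\[
f_d\equiv\sum_{0\le a<d/2}Z_{d-a}\,[Q^a]Z^{-1}.
\]
Substitute \eqref{eq:top} for $Z_{d-a}$. The error has depth at least
\[
\frac{(d-a)^2}{20}-\frac{d-a}2+\frac{a(d-a)}5\ge\frac{d^2}{20}-\frac d2 .
\]
Group the terms by $e=d'+a<3d/4$. Those with a given $e$ have depth at least $e(d-e)/5-e$. For large $d$, this exceeds $d^2/100$ if $e>d/4$, and is at least $ed/10$ if $e\le d/4$. In the latter case all pairs $(d',a)$ with sum $e$ occur. Since $M(d)-M(d-e)=de/5+e/2-e^2/10$, we obtain \eqref{eq:conn} with
\[
G_e(d)=(-1)^ey^{e/2-e^2/10}\sum_{d'+a=e}y^{-d'}Z_{d'}\,[Q^a]Z^{-1}\sum_j\big(M(d-e)-j-d+a+5\big)J_{d-e}(j)\,y^j .\qedhere
\]
\end{proof}

\subsection{Isolating the core}

\begin{lem}\label{lem:iso}
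Let $0<\mu<1$, $L=200/(1-\mu)$ and $\varepsilon>\fs_5^\mu(\sigma)$. For large $N$ and $0\le e\le N$, the coefficients of $S_eh$ of order at most $20N^2$ are bounded in absolute value by $\exp\big(\varepsilon(2LN)^\sigma+O(N)\big)$.
\end{lem}

\begin{proof}
Choose $d_0\in[LN,LN+5)$ with $d_0\equiv e\pmod 5$. For $0\le t\le12N+2$, put $d=d_0+5t\le2LN$, and let $U_t$ be the left side of \eqref{eq:conn}.

Set $\Lambda=\frac25LN^2$. Then $\Lambda\le(1-\mu)d^2/100$. By \eqref{eq:gv}, the coefficients of $U_t$ of order less than $\Lambda$ involve only the $\Omega(d,m)$ with $m\ge\mu d^2/10$. They are therefore at most $N^{O(1)}\exp(\varepsilon(2LN)^\sigma)$. By Proposition~\ref{prop:top},
\[
U_t\equiv\sum_{0\le a\le4N}y^{at}\,y^{d_0a/5}\,G_a(d_0+5t)\pmod{y^\Lambda}.
\]

Let $\mathsf T$ be the shift $t\mapsto t+1$, and consider
\[
\mathcal L=(\mathsf T-y^e)^2\prod_{0\le a\le4N,\ a\ne e}(\mathsf T-y^a)^3 .
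\]
This operator annihilates the terms with $a\ne e$. In the term $a=e$ it retains only the coefficient of $t^2$. It involves no negative powers of $y$, so it preserves the congruence. Hence
\begin{equation}\label{eq:iso}
(\mathcal LU)_0\equiv\pm5\,y^\omega\,S_e\,h\prod_{0\le a\le4N,\ a\ne e}(1-y^{|a-e|})^3\pmod{y^\Lambda},
\end{equation}
where
\[
\omega=\frac{d_0e}5-\frac{e^2}{10}+\frac{5e}2+3\sum_{0\le a\le 4N,\ a\ne e}\min(a,e)\le\Big(\frac L5+16\Big)N^2 .
\]
In particular $\Lambda-\omega>20N^2$.

The absolute values of the coefficients of $\mathcal L$ add up to at most $2^{12N+2}$. The inverse of the product in \eqref{eq:iso} is dominated, coefficient by coefficient, by $\prod_{k\ge1}(1-y^k)^{-6}$. The coefficients of the latter of order $O(N^2)$ are $\exp O(N)$. Since $S_eh=O(y^{-N^2})$, the lemma follows.
\end{proof}

We now have to divide by $h$. This series may vanish inside the unit disc, in which case the coefficients of $1/h$ of order $N^2$ are as large as $\exp(cN^2)$. The next lemma avoids that loss.

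\begin{lem}\label{lem:div}
For $1<\sigma<2$ there is a constant $C_\sigma$ with the following property. Let $\delta>0$, and let $h=\sum_{j\ge0}a_jy^j$ satisfy $a_0\ne0$ and $a_j=O(\exp(\delta j^{\sigma/2}))$. Let $N$ be large in terms of $h$, $\delta$ and $\sigma$, and let $p$ be a polynomial of degree at most $3N^2$. If the coefficients of $ph$ of order at most $20N^2$ are bounded by $\exp(\delta N^\sigma)$, then those of $p$ are bounded by $\exp(C_\sigma\delta N^\sigma)$.
\end{lem}

The proof uses only potential theory in the plane, and is given in Appendix~\ref{sec:app}.

\subsection{Growth at large spin}

\begin{thm}\label{thm:B}
For every $1<\sigma<2$ there is $c_\sigma>0$ such that $\fs_5^\mu(\sigma)\ge c_\sigma(1-\mu)^\sigma\fs_5(\sigma)$ for all $0<\mu<1$.
\end{thm}

\begin{proof}
We may assume that $\fs_5^\mu(\sigma)$ is finite. Take $\varepsilon$ and $L$ as in Lemma~\ref{lem:iso}, and put $\delta=\varepsilon(3L)^\sigma$. Since $S_0=1$, that lemma with $e=0$ and $N=\lceil\sqrt{j/20}\,\rceil$ shows that $h$ satisfies the hypothesis of Lemma~\ref{lem:div}.

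By \eqref{eq:gv}, $S_N$ is a linear combination of products
\[
\prod_if_{d_i}(y^{k_i})\,(y^{-k_id_i}-1),\qquad\sum_ik_id_i=N .
\]
Away from $0$ and $\infty$, the only possible pole of $f_d$ is a double pole at $y=1$. A primitive $a$-th root of unity is a root of at most $\lfloor N/a\rfloor$ of the polynomials $1-y^{k_i}$. So $\Delta_NS_N$ is a Laurent polynomial, where $\Delta_N=\prod_{k=1}^N(1-y^k)^2$. Since $f_d(y)=f_d(1/y)$, its exponents lie between $-M(N)-N$ and $M(N)+N(N+1)$.

For large $N$, therefore, $p=y^{N^2}\Delta_NS_N$ is a polynomial of degree at most $3N^2$. By Lemma~\ref{lem:iso} with $e=N$, the coefficients of $ph$ of order at most $20N^2$ are bounded by $\exp(\delta N^\sigma)$. Lemma~\ref{lem:div} now shows that $\sum_{N\ge1}\Delta_NS_NQ^N$ has type $C_\sigma\delta$. By Lemma~\ref{lem:type}, so does $S-1$, and
\[
\fs_5(\sigma)\le C_\sigma\delta=C_\sigma\Big(\frac{600}{1-\mu}\Big)^\sigma\varepsilon .
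\]
Let $\varepsilon$ decrease to $\fs^\mu_5(\sigma)$.
\end{proof}

\begin{cor}\label{cor:main}
If {\rm(BH)} or {\rm(MSW)} holds, then $\fs_5^\mu(3/2)>0$ for every $0\le\mu<1$. In particular, {\rm(BR)} is incompatible with each of them, even if its bound $Cd$ is weakened to $o(d^{3/2})$.
\end{cor}

\begin{proof}
Statement (BH) gives $\fs_5(3/2)>0$ directly. Statement (MSW) gives $\fs_4(3/2)>0$, as would any sequence of rings with $r\to\infty$, $q=O(r^3)$ and $\log|J(\gamma)|\ge cr^3$. Then $\fs_5(3/2)>0$ by Theorem~\ref{thm:A}. In both cases Theorem~\ref{thm:B} gives $\fs_5^\mu(3/2)>0$ for all $\mu$, whereas (BR) gives $\fs_5^\mu(3/2)=0$ for some $\mu$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:div}}\label{sec:app}

Constants $c,C>0$ depend only on $\sigma$, and may change from line to line. Put $\alpha=\sigma/(2-\sigma)>1$. Maximising over $j$ gives $\delta j^{\sigma/2}-jt/2\le\delta(\sigma\delta/t)^\alpha$ for $t>0$. Hence there is a constant $C_0$, depending also on $h$ and $\delta$, such that
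\begin{equation}\label{eq:upper}
\log\sum_j|a_j|\,\re^{-jt}\le Bt^{-\alpha}+C_0\quad(t>0),\qquad B\coloneqq2\delta(\sigma\delta)^\alpha .
\end{equation}
So $u(s)\coloneqq\log|h(\re^{-s})|-C_0$ is subharmonic on $\operatorname{Re}s>0$, and $u(s)\le B(\operatorname{Re}s)^{-\alpha}$.

\emph{Step 1: $u$ is not too negative somewhere near each point.} Let $s_0$ have real part $\eta>0$. We claim that, for $\eta$ small and uniformly in $\operatorname{Im}s_0$, there is $s_1$ with
\begin{equation}\label{eq:s1}
|s_1-s_0|\le\eta/4,\qquad u(s_1)\ge-CB\eta^{-\alpha}.
\end{equation}
Let $\lambda=(1+\alpha)/2$, so that $1<\lambda<\alpha$. Fix $t_0\ge1$ such that $u$ is bounded below on $\operatorname{Re}s\ge t_0$; this is possible because $a_0\ne0$. The function $u$ is bounded above on the sector $|\arg(s-s_0)|\le\pi/2\lambda$. The Poisson inequality for this sector gives
\[
u(s_0+t_0)\le\sum_\pm\frac\lambda\pi\int_0^\infty u\big(s_0+t\,\re^{\pm\mathrm i\pi/2\lambda}\big)\,\frac{t_0^\lambda\,t^{\lambda-1}}{t_0^{2\lambda}+t^{2\lambda}}\,\mathrm dt .
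\]
On the two rays $\operatorname{Re}s\ge ct$. So the range $t\ge\eta/4$ contributes at most $Ct_0^{-\lambda}B\eta^{\lambda-\alpha}$. If $u\le-V<0$ on the disc $|s-s_0|\le\eta/4$, the remaining range contributes at most $-ct_0^{-\lambda}\eta^\lambda V$. Thus $V\le CB\eta^{-\alpha}+O(\eta^{-\lambda})$. Since $\lambda<\alpha$, this proves \eqref{eq:s1}.

\emph{Step 2: the mean of $u$ on a small circle.} Let $\Gamma$ be the circle $|s-s_0|=\eta/2$. On the disc that it bounds, $B(\eta/2)^{-\alpha}-u$ is non-negative and superharmonic. The Poisson kernel at $s_1$ is at least $1/3$. So the mean of this function over $\Gamma$ is at most three times its value at $s_1$. Therefore
\begin{equation}\label{eq:mean}
\operatorname{mean}_\Gamma u\ge-CB\eta^{-\alpha}.
\end{equation}

\emph{Step 3: division.} Put $Y=\delta N^\sigma$ and $\eta=K\delta N^{\sigma-2}$. Then $\eta N^2=KY$ and $B\eta^{-\alpha}=CK^{-\alpha}Y$, and $\eta\to0$ as $N\to\infty$. By \eqref{eq:upper} and \eqref{eq:mean}, we can fix $K\ge4$, depending only on $\sigma$, such that for large $N$
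\[
\operatorname{mean}_\Gamma\log|h(\re^{-s})|\ge-Y,\qquad\sum_j|a_j|\,\re^{-j\eta/4}\le\re^Y .
\]

Let $\|p\|$ be the largest absolute value of a coefficient of $p$. By Cauchy's estimate, we can choose $s_0$ with real part $\eta$ and $|p(\re^{-s_0})|\ge\|p\|\re^{-3KY}$. Since $\log|p(\re^{-s})|$ is subharmonic, averaging over $\Gamma$ gives
\[
\max_\Gamma|ph|\ge\|p\|\,\re^{-(3K+1)Y}.
\]
On $\Gamma$ we have $|y|\le\re^{-\eta/2}$. The terms of $ph$ of order greater than $20N^2$ involve only the $a_j$ with $j>17N^2$. Hence
\[
\max_\Gamma|ph|\le(20N^2+1)\,\re^Y+(3N^2+1)\,\|p\|\,\re^{-17KY/4+Y}.
\]
As $K\ge4$, the last term is less than half of the lower bound when $N$ is large. We conclude that $\|p\|\le\re^{(3K+3)Y}$. \qed

\end{document}
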